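\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lemma}[prop]{\bf Lemma}

\begin{document}

\title[A dimension count for finite-gap potentials]
{A dimension count for finite-gap potentials with additional apparent singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takemura proved that the Treibich-Verdier potential remains algebro-geometric finite-gap when apparent singularities of exponents $-1$ and $2$ are added. We give a short proof of his theorem, including the form of the commuting operator. The operator is obtained from $N$ homogeneous linear equations in $N+1$ unknowns, and the equations left out of this count are shown to hold automatically. Neither monodromy nor the recursion of the KdV hierarchy is used.
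\end{abstract}

\maketitle

\section{Introduction}

A potential $v(x)$ is said to be algebro-geometric finite-gap if the operator $H=-d^2/dx^2+v(x)$ commutes with a monic differential operator of odd order. Let $\wp(x)$ be the Weierstrass function with periods $(2\omega_1,2\omega_3)$, and set $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$. The classical elliptic example is the Lam\'e potential $n(n+1)\wp(x)$, $n\in\Zint$, whose spectrum was studied by Ince \cite{I}. Treibich and Verdier \cite{TV} allowed poles at all four half-periods, and Treibich \cite{Tre} added one further pair of poles.

Takemura \cite{Tak} treated any number $M\geq 0$ of pairs. His potential is
\begin{equation}
v(x)=\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i)+2\sum_{j=1}^M\bigl(\wp(x-\delta_j)+\wp(x+\delta_j)\bigr),
\label{eq:v}
\end{equation}
where, with congruences taken modulo $2\omega_1\Zint\oplus2\omega_3\Zint$,
\begin{equation}
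l_i\in\Zint_{\geq0},\qquad \delta_j\not\equiv\omega_i,\qquad \delta_j\pm\delta_{j'}\not\equiv0\quad(j\neq j').
\label{eq:distinct}
\end{equation}
He showed \cite[Theorem 4.5]{Tak} that $v(x)$ is algebro-geometric finite-gap if
\begin{equation}
2\sum_{j'\neq j}\bigl(\wp'(\delta_j-\delta_{j'})+\wp'(\delta_j+\delta_{j'})\bigr)+\sum_{i=0}^3(l_i+1/2)^2\wp'(\delta_j+\omega_i)=0
\label{eq:ds}
\end{equation}
for $j=1,\dots,M$. His commuting operator is built from a normalized solution of
\begin{equation}
\Xi'''-4(v-E)\Xi'-2v'\Xi=0
\label{eq:prod}
\end{equation}
which is doubly-periodic in $x$ and polynomial in $E$. In this paper we reprove that theorem, together with the existence and uniqueness of $\Xi$ on which its statement rests. See Proposition \ref{prop:Xi} and Theorem \ref{thm:A}. The parts of \cite{Tak} on the Hermite-Krichever Ansatz and the sixth Painlev\'e equation are not needed and are not discussed.

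The difficulty is to find $\Xi$. Substituting an elliptic function with the expected poles into Eq.(\ref{eq:prod}) gives a linear system which is in general overdetermined. We know of two earlier elementary ways around this.

The first uses monodromy. One shows by the Frobenius method that all eigenfunctions of $H$ are meromorphic, takes a joint eigenfunction of the two translations as in Picard's theorem, forms a doubly-periodic product for each $E$, and then studies the dependence on $E$. This is the route of \cite{Tak}; see also Weikard \cite{Wei} and the survey \cite{GW2}. The general criterion of Gesztesy and Weikard \cite{GW1}, made explicit in \cite{GUW}, also starts from Picard's theorem and also implies that $v(x)$ is finite-gap. Its proof in \cite{CEO,ER} uses differential Galois theory. For a related equation, Fu and Lin \cite{FL} compute the elliptic solution from a linear system after establishing its existence separately.

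The second uses the recursion of the KdV hierarchy. One needs the theorem that every integration in the recursion can be performed in differential polynomials of $v$. One then bounds the poles of all its terms by induction, and converts a linear relation among them into $\Xi$. Smirnov did this for $M=0$ in \cite{Smi1} and for $M=1$ in \cite{Smi2}. The poles of these terms are also studied in \cite{AMM,GUW}.

Our approach is to discard the equations for the residues. We ask only that the left-hand side of Eq.(\ref{eq:prod}) have at most simple poles. This leaves one equation fewer than there are unknowns, so a non-zero solution exists. If the left-hand side did not vanish, its top coefficient in $E$ would be the derivative of an elliptic function, and a non-zero derivative of an elliptic function has a multiple pole. Thus no differential equation is solved and no induction is made.

The identities that we use are not new. Eq.(\ref{eq:prod}) and its quadratic first integral go back to Hermite's treatment of Lam\'e's equation (see \cite[\S 23.7]{WW}). The same first integral underlies the integrability of the KdV recursion \cite{GD}, and the passage from $\Xi$ to a commuting operator is standard in that theory. The cancellation of the highest pole in Lemma \ref{lem:B} is the one used in \cite{Smi1,Smi2}. What we have not found in the literature is the count without residues, followed by the recovery of the residue equations from the first integral.

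Section \ref{sec:FG} contains the whole proof. In section \ref{sec:exa} we derive a closed formula for $\Xi$ and apply it to two examples. In section \ref{sec:rmk} we remark on potentials which are not even. The appendix lists the facts on elliptic functions which the proof requires.

\section{Finite-gap property}\label{sec:FG}

Throughout this section $v(x)$ is given by Eq.(\ref{eq:v}), and Eqs.(\ref{eq:distinct}, \ref{eq:ds}) are assumed. We write $\partial=d/dx$ and
\begin{equation}
L=\partial^3-4v\partial-2v',\qquad B=L+4E\partial,
\end{equation}
so that Eq.(\ref{eq:prod}) reads $B\Xi=0$.

\subsection{Expansion at the poles}

The poles of $v$ are the points $\omega_i$ with $l_i>0$ and the points $\pm\delta_j$. They are distinct by Eq.(\ref{eq:distinct}). At a pole $p$ we set $t=x-p$, and we set $l=l_i$ if $p=\omega_i$ and $l=1$ if $p=\pm\delta_j$. Then
\begin{equation}
v=l(l+1)t^{-2}+(\mbox{a power series in }t^2)+O(t^{2l+1}).
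\label{eq:local}
\end{equation}
Indeed, $v(\omega_i+t)$ is even in $t$. At $\delta_j$ the principal part of $v$ is $2t^{-2}$, and the coefficient of $t$ is
\[
2\wp'(2\delta_j)+2\sum_{j'\neq j}\bigl(\wp'(\delta_j-\delta_{j'})+\wp'(\delta_j+\delta_{j'})\bigr)+\sum_{i=0}^3l_i(l_i+1)\wp'(\delta_j+\omega_i).
\]
By Eq.(\ref{eq:dup}) this is the left-hand side of Eq.(\ref{eq:ds}), so it vanishes. The case of $-\delta_j$ follows because $v$ is even.

\begin{lemma}\label{lem:B}
Suppose that the principal part of $f$ at $p$ is a linear combination of $t^{-2},t^{-4},\dots,t^{-2l}$. Then, for every $E$, the principal part of $Bf$ at $p$ is a linear combination of $t^{-1},t^{-3},\dots,t^{-2l-1}$.
\end{lemma}

\begin{proof}
Since $f=O(t^{-2l})$, the remainder in Eq.(\ref{eq:local}) contributes only $O(1)$ to $Bf$. Hence we may suppose that $v$ is even in $t$. Then $B$ reverses parity in $t$, and
\[
Bt^k=(k-1)(k+2l)(k-2l-2)\,t^{k-3}+O(t^{k-1}).
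\]
The odd part of $f$ has the form $\gamma t+O(t^3)$. Its image is $O(1)$, because the displayed coefficient vanishes for $k=1$. The image of the even part of $f$ is odd. It is $O(t^{-2l-1})$, because the coefficient vanishes for $k=-2l$.
\end{proof}

\subsection{The doubly-periodic solution}

Set $N=M+\sum_{i=0}^3l_i$. We look for a solution of the form
\begin{align}
\Xi(x,E)={}&c_0(E)+\sum_{i=0}^3\sum_{k=0}^{l_i-1}b^{(i)}_k(E)\,\wp(x+\omega_i)^{l_i-k}\label{eq:Xi}\\
&+\sum_{j=1}^Md^{(j)}(E)\bigl(\wp(x-\delta_j)+\wp(x+\delta_j)\bigr),\nonumber
\end{align}
where $c_0$, $b^{(i)}_k$, $d^{(j)}$ are polynomials in $E$. The $N+1$ functions of $x$ on the right are even, and they are linearly independent, as their poles show. Each of them satisfies the hypothesis of Lemma \ref{lem:B} at every pole of $v$ and has no other poles.

\begin{prop}\label{prop:Xi}
Eq.(\ref{eq:prod}) has exactly one solution of the form (\ref{eq:Xi}) for which the polynomials $c_0$, $b^{(i)}_k$, $d^{(j)}$ have no common divisor and $c_0$ is monic. The degrees of all $b^{(i)}_k$ and $d^{(j)}$ are less than $g=\deg c_0$.
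\end{prop}

\begin{proof}
A pole of a function is a multiple pole of its derivative. Hence Liouville's theorem gives:
\begin{equation}
\mbox{\emph{if $h$ is elliptic and $h'$ has at most simple poles, then $h'=0$.}}
\label{eq:star}
\end{equation}
Call a function $\Xi$ of the form (\ref{eq:Xi}) \emph{admissible} if the coefficient of each power of $E$ in $B\Xi$ has at most simple poles.

\emph{The count.} Since $B\Xi$ is odd, it suffices to test admissibility at the points $\omega_i$ and $\delta_j$. By Lemma \ref{lem:B}, it amounts to the vanishing of the coefficients of $t^{-3},t^{-5},\dots,t^{-2l-1}$ at these points. These are $N$ homogeneous linear equations over $\Cplx[E]$ for $N+1$ unknown polynomials. Hence there is a non-zero admissible $\Xi$. Dividing by the greatest common divisor, we may take its $N+1$ polynomials to have no common divisor.

\emph{The top coefficient.} Let $a_0(x)E^g$ be the top term of any non-zero admissible function $\Xi$. The coefficient of $E^{g+1}$ in $B\Xi$ is $4a_0'$, so $a_0$ is a non-zero constant by (\ref{eq:star}). Therefore $c_0$ is non-zero of degree $g$, and the other polynomials have smaller degree. We normalize $a_0=1$.

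\emph{The residues.} Set
\begin{equation}
Q=(E-v)\Xi^2+\tfrac12\Xi\Xi''-\tfrac14(\Xi')^2.
\label{eq:Q}
\end{equation}
This is a polynomial in $E$ with elliptic coefficients, and differentiation in $x$ gives
\begin{equation}
2Q'=\Xi\cdot B\Xi.
\label{eq:dQ}
\end{equation}
Suppose that $B\Xi\neq0$, and let $r(x)E^m$ be its top term. Since $a_0=1$, Eq.(\ref{eq:dQ}) gives $r=2q'$, where $q$ is the coefficient of $E^{g+m}$ in $Q$. But $r$ has at most simple poles, so $r=0$ by (\ref{eq:star}). This contradiction proves $B\Xi=0$.

\emph{Uniqueness.} Let $\tilde\Xi$ be another such solution, with $\tilde c_0$ in place of $c_0$. The function $\tilde c_0\Xi-c_0\tilde\Xi$ is admissible and its first polynomial in (\ref{eq:Xi}) is zero, so it vanishes by the second step. Since the polynomials of $\Xi$ have no common divisor, $c_0$ divides $\tilde c_0$. By symmetry $c_0=\tilde c_0$, and hence $\Xi=\tilde\Xi$.
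\end{proof}

\subsection{The commuting operator}

Expand the solution of Proposition \ref{prop:Xi} as
\[
\Xi(x,E)=\sum_{j=0}^ga_j(x)E^{g-j},\qquad a_0=1.
\]

\begin{thm}[{\cite[Theorem 4.5]{Tak}}]\label{thm:A}
Let $v(x)$ be the potential (\ref{eq:v}), subject to Eqs.(\ref{eq:distinct}, \ref{eq:ds}), and let $H=-\partial^2+v$. Then the operator
\begin{equation}
A=\sum_{j=0}^g\Bigl(a_j\partial-\frac12a_j'\Bigr)H^{g-j}
\end{equation}
has order $2g+1$ and commutes with $H$. In particular, $v(x)$ is algebro-geometric finite-gap.
\end{thm}

\begin{proof}
For any function $a$, the Leibniz rule and $\partial^2=v-H$ give
\[
\bigl[a\partial-\tfrac12a',H\bigr]=2a'\partial^2+av'-\tfrac12a'''=-\tfrac12\bigl((La)+4a'H\bigr),
\]
where $(La)$ acts by multiplication. Setting $a_{-1}=a_{g+1}=0$, we obtain
\[
[A,H]=-\frac12\sum_{j=-1}^{g}\bigl((La_j)+4a_{j+1}'\bigr)H^{g-j}.
\]
The function $La_j+4a_{j+1}'$ is the coefficient of $E^{g-j}$ in $B\Xi$, so it vanishes. Finally, $a_0=1$ shows that $(-1)^gA-\partial^{2g+1}$ has order at most $2g-1$.
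\end{proof}

\section{A closed formula and examples}\label{sec:exa}

By Eq.(\ref{eq:dQ}), the function $Q$ does not depend on $x$. It is a monic polynomial of degree $2g+1$ in $E$, so $g$ is the arithmetic genus of the curve $\nu^2=-Q(E)$. Our linear system also determines $g$.

Let $V$ be the span of the $N$ non-constant functions in Eq.(\ref{eq:Xi}). Note that $v\in V$. By (\ref{eq:star}), the map which sends $h\in V$ to the $N$ tested Laurent coefficients of $h'$ is injective, hence bijective. By Lemma \ref{lem:B}, there is therefore a unique linear map $T\colon V\to V$ such that $Lf+4(Tf)'$ has at most simple poles for every $f\in V$.

\begin{prop}\label{prop:T}
The polynomial $c_0$ is the monic polynomial of least degree such that $c_0(T)v=0$, and
\begin{equation}
\Xi=c_0(E)\Bigl(1+\frac12(E-T)^{-1}v\Bigr).
\end{equation}
Thus $g$ is the dimension of the span of $v,Tv,T^2v,\dots$, and $g\leq M+\sum_{i=0}^3l_i$.
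\end{prop}

\begin{proof}
Let $c\in\Cplx[E]$ and $h\in V[E]$. The function $B(c+h)=-2cv'+Lh+4Eh'$ differs from $4\bigl((E-T)h-cv/2\bigr)'$ by terms with at most simple poles. Hence $c+h$ is admissible if and only if $(E-T)h=cv/2$. By the remainder theorem, this equation has a polynomial solution $h$ if and only if $c(T)v=0$. The solution is unique, and the polynomials of $c+h$ have no common divisor only when $c$ has least degree.
\end{proof}

For $M\leq1$ the bound on $g$ is due to Smirnov \cite{Smi1,Smi2}.

At a pole with $l=1$, write $v=2t^{-2}+v_0+O(t^2)$ and $f=\alpha t^{-2}+\beta+O(t)$. Then $Lf=8(\beta+v_0\alpha)t^{-3}+O(t^{-1})$, so the coefficient of $t^{-2}$ in $Tf$ is $\beta+v_0\alpha$. We apply this rule for $M=1$, with the notation
\[
\varphi=\wp(x-\delta_1)+\wp(x+\delta_1),\qquad b=\wp(\delta_1),\qquad w=\wp(2\delta_1).
\]

\subsection{The case $M=1$, $l_0=l_1=l_2=l_3=0$}
Here $v=2\varphi$, and Eq.(\ref{eq:ds}) reads $\wp'(2\delta_1)=0$. We find $T\varphi=3w\varphi$. Hence $g=1$ and $\Xi=E-3w+\varphi$, in agreement with \cite[\S5.1]{Tak}.

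\subsection{The case $M=1$, $l_0=1$, $l_1=l_2=l_3=0$}
Here $v=2(\wp+\varphi)$, and Eq.(\ref{eq:ds}) reads $\wp'(2\delta_1)+\wp'(\delta_1)=0$. We find
\[
T\wp=4b\wp+b\varphi,\qquad T\varphi=2b\wp+(2b+3w)\varphi,
\]
so that $T(\wp+\varphi)=6b\wp+3(b+w)\varphi$. If $w=b$, then $g=1$ and $\Xi=E-6b+\wp+\varphi$. If $w\neq b$, then $g=2$. In the latter case the addition formula for $\wp(2\delta_1-\delta_1)$ gives $w=-2b$, and
\[
\Xi=E^2-18b^2+(E+6b)\wp+(E-3b)\varphi.
\]
These are the two cases of \cite[\S5.2]{Tak}.

\section{Concluding remarks}\label{sec:rmk}

The evenness of $v$ was used only to pair the poles $\pm\delta_j$. Let $v$ be any elliptic function which satisfies Eq.(\ref{eq:local}) at each pole $p$ with a positive integer $l=l_p$. These are the conditions of Duistermaat and Gr\"unbaum \cite{DG} for trivial local monodromy. In Eq.(\ref{eq:Xi}) use the functions $1$ and $\wp(x-p)^k$ $(1\leq k\leq l_p)$, and test admissibility at every pole. There are then $\sum_pl_p$ equations for $1+\sum_pl_p$ unknowns, and the rest of the proofs of Proposition \ref{prop:Xi} and Theorem \ref{thm:A} is unchanged. Hence $v$ is algebro-geometric finite-gap. This is the sufficiency part of the classification of elliptic finite-gap potentials in \cite[Theorem 1.1]{GUW}. Our argument says nothing about the necessity part.

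\appendix
\section{Elliptic functions}

The function $\wp(x)$ is even and doubly-periodic, its poles are the lattice points, and $\wp(x)=x^{-2}+O(x^2)$. An elliptic function without poles is constant (Liouville's theorem). The only other fact used in section \ref{sec:FG} is
\begin{equation}
8\wp'(2x)=\sum_{i=0}^3\wp'(x+\omega_i).
\label{eq:dup}
\end{equation}
Both sides have the principal part $-2(x-\omega_i)^{-3}$ at each $\omega_i$ and no other poles modulo the lattice. Their difference is therefore constant, and it is odd, so it is zero.

\end{document}
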